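# Exact Solution of the $A_4$ Scaling Texture and Its TeV-Scale Resonant Leptogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically the $A_4$ type-I seesaw with a scaling Dirac texture and a retro-circulant heavy mass matrix, which has so far been fitted to data by random scans. Two complex sum rules are necessary and sufficient for a generic light mass matrix to arise in the model, and they fix the Dirac matrix up to a sign. The Dirac masses obey sharp bounds. Current data leave exactly one solution with a massless neutrino. It has four parameters and inverted hierarchy, and predicts $\sin^2\theta_{23}=0.572$, $\delta=288^\circ$ and $|m_{ee}|=48.6$ meV. We derive the CP asymmetries taking into account that two heavy neutrinos are exactly degenerate. The baryon asymmetry then determines the heavy mass splitting, and the reported lower bounds on $|m_{ee}|$ fail in both hierarchies. In particular, we give a normal hierarchy solution with $|m_{ee}|=2.7$ meV that lies within all six $1\sigma$ intervals of a current global fit.

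## I. Introduction

Neutrino masses and the baryon asymmetry of the Universe can both originate from heavy Majorana neutrinos. If these are nearly degenerate, leptogenesis is resonant and can operate at the TeV scale [1]. The flavor group $A_4$ [2] supplies such a degeneracy when the heavy neutrinos form a triplet.

An economical realization was introduced by Borah, Das and Mukherjee [3] and developed by Benaoum and Shaglel [4] and by Benaoum [5]. In its most general form [5], the mass matrices are

$$
M_D=\begin{pmatrix}a&\kappa_1b&\kappa_2c\\ \kappa_2b&c&\kappa_1a\\ \kappa_1c&\kappa_2a&b\end{pmatrix},\qquad
M_R=f\begin{pmatrix}1&q&r\\ q&r&1\\ r&1&q\end{pmatrix},\qquad \kappa_1+\kappa_2=-1, \tag{1}
$$

and $M_\nu=-M_DM_R^{-1}M_D^T$.

Ref. [3] matched four elements of $M_\nu$ to data and tested the other two numerically. For normal hierarchy (NH) it found a lightest mass between $0.01$ and $0.1$ eV. Ref. [5] gave formulas for $a,b,c$ and observed in a scan that they are at most of MeV size. It concluded that leptogenesis requires $|m_{ee}|>0.025$ eV for NH and $|m_{ee}|>0.10$ eV for inverted hierarchy (IH). Since then, JUNO has considerably sharpened the solar parameters [6,7].

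Here we replace these scans by exact statements. Section II gives the complete reconstruction of $M_D$, optimal bounds on its size, and the classification of solutions with a massless neutrino. Section III derives the CP asymmetries. Section IV presents explicit solutions that violate both bounds on $|m_{ee}|$, and Section V concludes.

## II. The Model

The lepton doublets $L$, the heavy neutrinos $N$ and a flavon $\phi_\nu$ are $A_4$ triplets, and the charged lepton mass matrix is diagonal. The Dirac mass comes from the symmetric and antisymmetric contractions of $\phi_\nu\bar L$, with couplings $y_s$ and $y_a$. The parameters $a,c,b$ are proportional to the components of $y_s\langle\phi_\nu\rangle$, and

$$\kappa_{1,2}=-\tfrac12\mp\frac{3y_a}{4y_s}.$$

Three singlet flavons generate $M_R$, with $f>0$. As in Refs. [3–5], we work at tree level and treat $\langle\phi_\nu\rangle$ as a free complex vector.

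### A. Neutrino Masses and Mixings

Indices run over $0,1,2$ modulo 3, with $(e,\mu,\tau)=(0,1,2)$, and a bar denotes complex conjugation. We pass to the real basis of $A_4$ [2] using

$$F_{jk}=\omega^{jk}/\sqrt3,\qquad \omega=e^{2\pi i/3}.$$

The matrix $F$ is symmetric and unitary, and $F^2=P$ is the $\mu$–$\tau$ exchange.

Equation (1) reads $(M_D)_{jk}=\kappa_{k-j}\,\phi_{j+k}$, with $\kappa_0=1$ and $\phi=(a,b,c)$. Its double Fourier transform therefore factorizes. The diagonal vanishes because $1+\kappa_1+\kappa_2=0$, and we obtain

$$
M_D=FDF,\qquad D=\begin{pmatrix}0&\alpha v_2&\beta v_1\\ \beta v_2&0&\alpha v_0\\ \alpha v_1&\beta v_0&0\end{pmatrix},\qquad
M_R=f\,F\,\mathrm{diag}(\lambda_n)\,F, \tag{2}
$$

where

$$
\alpha,\beta=\frac{\sqrt3\pm i(\kappa_1-\kappa_2)}{2},\qquad v_l=\frac{a+\omega^{2l}b+\omega^lc}{\sqrt3},\qquad \lambda_n=1+q\omega^{2n}+r\omega^n. \tag{3}
$$

Only the products $\alpha v_l$ and $\beta v_l$ matter, so we allow any normalization of $(\alpha,\beta)$. The ratio is

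$$t=\frac\alpha\beta=\frac{2y_s-i\sqrt3\,y_a}{2y_s+i\sqrt3\,y_a}.$$

The value $t=-1$ corresponds to $y_s=0$. It is a regular point of the Lagrangian, although $\kappa_{1,2}$ diverge there.

The light mass matrix is $M_\nu=-F\mathcal NF/f$, where $\mathcal N=D\,\mathrm{diag}(\lambda_n^{-1})D^T$ has the elements

$$
\mathcal N_{l+1,l+2}=\frac{\alpha\beta\,v_{l+1}v_{l+2}}{\lambda_l},\qquad
\mathcal N_{ll}=\frac{\alpha^2v_{l+2}^2}{\lambda_{l+1}}+\frac{\beta^2v_{l+1}^2}{\lambda_{l+2}}. \tag{4}
$$

We write $M_\nu=U\,\mathrm{diag}(m_i)\,U^T$, where $U$ includes Majorana and flavor phases.

Throughout we use the NuFit 7.0 analysis in its ATM-IC23 variant [7]. Its $3\sigma$ ranges imply, for both hierarchies,

$$
\begin{gathered}
|U_{e1}|^2>0.66,\qquad 0.28<|U_{e2}|^2<0.316,\qquad |U_{e3}|^2<0.025,\\
0.441\le\sin^2\theta_{23}\le0.587,\qquad 0.028<\Delta m^2_{21}/|\Delta m^2_{3\ell}|<0.032 .
\end{gathered} \tag{5}
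$$

If $\alpha\beta v_0v_1v_2=0$, one index decouples in Eq. (4). A column of $F$ is then a column of $U$, which is trimaximal mixing [8], and $|U_{ei}|^2=1/3$ for some $i$. This contradicts Eq. (5). Hence **every viable point has $\alpha\beta v_0v_1v_2\neq0$.**

### B. Construction of the Dirac Mass Matrix

Fix an invertible $M_R$; here $q$ and $r$ may be complex and of any size. For a given symmetric matrix $M_\nu$, form $\mathcal N=-f\bar FM_\nu\bar F$ and define

$$
X_l=\lambda_l\,\mathcal N_{l+1,l+2},\qquad Z_l=\lambda_{l+1}\lambda_{l+2}\,\mathcal N_{ll},\qquad S_l=\lambda_l\frac{X_{l+1}X_{l+2}}{X_l}.
$$

By the preceding remark we may assume $X_0X_1X_2\ne0$. Let $\tilde Z_k=\sum_l\omega^{kl}Z_l$, and define $\tilde S_k$ in the same way.

**Result 1.** *The model generates $M_\nu$ if and only if there is a $t\neq0$ such that*

$$
Z_l=t\,S_{l+2}+t^{-1}S_{l+1},\qquad l=0,1,2. \tag{6}
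$$

*In the generic case where all $\tilde S_k\ne0$, put $c_k=\tilde Z_k/\tilde S_k$. Then the condition is equivalent to the two sum rules*

$$
c_0+c_1+c_2=0,\qquad c_0^2+c_1^2+c_2^2=6, \tag{7}
$$

*and $M_D$ is unique up to its sign:*

$$
t=\frac13\sum_k\omega^{-k}c_k,\qquad (\alpha,\beta)=(t,1),\qquad v_l=\pm\frac{\sqrt{X_0X_1X_2/t}}{X_l}. \tag{8}
$$

*Proof.* Normalize $\beta=1$. The off-diagonal equations in (4) read $X_l=t\,v_{l+1}v_{l+2}$. For each $t\neq0$ their only solutions are the $v_l$ of Eq. (8), with a common sign. Then $S_l=t\lambda_lv_l^2$, and the diagonal equations become Eq. (6).

The Fourier transform of Eq. (6) is $c_k=t\omega^k+t^{-1}\omega^{-k}$, which implies Eq. (7) and the formula for $t$. Conversely, $\sum_k c_k=0$ means that $c_k=t\omega^k+t'\omega^{-k}$ for some $t,t'$. Then $\sum_k c_k^2=6tt'$, so the second sum rule gives $t'=1/t$. ∎

The construction of Ref. [5] uses $\det M_\nu$ and three differences such as $(M_\nu)_{e\mu}-(M_\nu)_{\tau\tau}$. These differences involve only the off-diagonal part of $\mathcal N$. That construction thus imposes four of the six complex equations, and for generic input its output does not reproduce the input matrix. Equation (7) supplies the missing conditions, and is the closed form of the numerical test in Ref. [3].

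Data determine $M_\nu$ only up to a rephasing of the three flavors. It therefore suffices that Eq. (7) hold for some choice of the two relative phases. Refs. [3,5] set these phases to zero.

For resonant leptogenesis $q,r\sim10^{-8}$, and their effect on $M_\nu$ is negligible. In the rest of this section we take $q=r=0$.

**Result 2.** *At every point of the model,*

$$
f\sum_im_i\;\le\;\mathrm{tr}\,M_D^\dagger M_D\;\le\;f\Big(6\sum_im_i^2\Big)^{1/2}, \tag{9}
$$

*and both constants are optimal.*

*Proof.* The singular values of $\mathcal N=DD^T$ are $fm_i$. The first inequality is the Cauchy–Schwarz inequality for the trace norm. It is an equality at $\beta=0$.

For the second, use $|A+B|^2+2|AB|\ge|A|^2+|B|^2$ in

$$
\begin{aligned}
f^2\sum_im_i^2&=\sum_l\Big(|\alpha^2v_{l+2}^2+\beta^2v_{l+1}^2|^2+2|\alpha\beta v_{l+1}v_{l+2}|^2\Big)\\
&\ge(|\alpha|^4+|\beta|^4)\sum_l|v_l|^4\;\ge\;\frac16\Big[(|\alpha|^2+|\beta|^2)\sum_l|v_l|^2\Big]^2 .
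\end{aligned}
$$

The last bracket equals $\mathrm{tr}\,D^\dagger D=\mathrm{tr}\,M_D^\dagger M_D$. Equality holds for $t=i$ and $v\propto(1,1,1)$. ∎

In the original variables,

$$\mathrm{tr}\,M_D^\dagger M_D=(1+|\kappa_1|^2+|\kappa_2|^2)(|a|^2+|b|^2+|c|^2),$$

and the first factor is at least $3/2$. For $f=5$ TeV and a lightest mass below $0.1$ eV, Eq. (9) gives $|a|^2+|b|^2+|c|^2<1.6\ \mathrm{MeV}^2$. This proves the MeV bound seen in the scans and explains the anticorrelation of $|\kappa_1|$ and $|a|$ found in Ref. [5].

### C. Solutions with a Massless Neutrino

We write $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$.

**Result 3.** *Given Eq. (5), the lightest neutrino is massless if and only if $y_s=0$. In that case the hierarchy is inverted, $\theta_{23}$ lies in the upper octant, and*

$$
\cos2\theta_{23}=-\frac{c_{12}}{c_{13}}\sqrt{\frac{\Delta m^2_{21}}{|\Delta m^2_{32}|}},\qquad
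\cos\delta=-\frac{(s_{12}^2-c_{12}^2s_{13}^2)\cot2\theta_{23}}{s_{13}\sin2\theta_{12}}, \tag{10}
$$

$$
|m_{ee}|=c_{13}^2\sin2\theta_{23}\,\sqrt{|\Delta m^2_{32}|}. \tag{11}
$$

*Such a solution exists for all values of $\theta_{12}$, $\theta_{13}$, $\Delta m_{21}^2$ and $\Delta m^2_{32}$ in their $3\sigma$ ranges.*

*Proof.* We have $\det D=(\alpha^3+\beta^3)v_0v_1v_2$. A viable point therefore has a massless neutrino exactly when $t^3=-1$.

With $T=\mathrm{diag}(1,\omega,\omega^2)$, Eq. (4) gives

$$T\mathcal N(\alpha,\beta,v)T=\mathcal N(\omega\alpha,\omega^2\beta,Tv).$$

The matrix $FT$ is $F$ with its rows cyclically permuted. So the three roots of $t^3=-1$ differ only by cyclic permutations of the flavors, and it suffices to diagonalize the case $t=-1$.

For $\alpha=-\beta=1$ we have $\mathcal N=(v^Tv)\mathbb 1-vv^T$. After removing an overall phase, write

$$v=|v|(\cos\vartheta\,x+i\sin\vartheta\,y),\qquad 0\le\vartheta\le\pi/4,$$

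with $x,y$ real and orthonormal. Set $n=x\times y$. Then

$$
\mathcal N=|v|^2\big(\cos2\vartheta\;nn^T-ww^T\big),\qquad w=\sin\vartheta\,x+i\cos\vartheta\,y .
$$

The masses are $(|v|^2/f)(1,\cos2\vartheta,0)$. Up to phases, the corresponding columns of $U$ are $Fw$, $Fn$ and $F\bar v/|v|$.

The rows of $F$ are $k_0$ and $(k_1\pm ik_2)/\sqrt2$, where $k_0,k_1,k_2$ form a real orthonormal frame. Thus $F$ maps a real vector to one whose $\mu$ and $\tau$ components are complex conjugates, as is familiar from Ref. [9]. In addition,

$$
|(Fw)_\mu|^2-|(Fw)_\tau|^2=-\sin2\vartheta\;n\cdot(k_1\times k_2)=\mp\sin2\vartheta\,(Fn)_e .
$$

Let $j$ label the state of intermediate mass, so that $j=2$ for NH and $j=1$ for IH. Restoring the cyclic permutations, we obtain

$$
|U_{\ell'j}|=|U_{\ell''j}|,\qquad \Big||U_{\ell'3}|^2-|U_{\ell''3}|^2\Big|=\sin2\vartheta\,|U_{\ell j}|. \tag{12}
$$

Here $(\ell,\ell',\ell'')$ is a cyclic ordering of the flavors, with $\ell=e$ for $t=-1$. The second relation holds whether $\nu_3$ is the heaviest or the massless state. Indeed, by unitarity and the first relation, those two columns have opposite differences.

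For NH, $\sin2\vartheta=(1-\Delta m^2_{21}/\Delta m^2_{31})^{1/2}>0.98$, and there are two cases.

- If $\ell=e$, the second relation has a left side below $0.18$ and a right side above $0.51$.
- If $\ell\ne e$, the first relation gives $|U_{\ell2}|^2=1-2|U_{e2}|^2>0.368$. The second then has a right side above $0.59$ and a left side below $0.587$.

Both are impossible, so NH is excluded.

For IH, $\ell\neq e$ would require $2|U_{e1}|^2\le1$. Hence $\ell=e$ and $y_s=0$. Now $\sin^22\vartheta=\Delta m^2_{21}/|\Delta m^2_{32}|$, and Eq. (12) in the standard parametrization gives Eq. (10), up to the sign of $\cos2\theta_{23}$. The positive sign implies $\sin^2\theta_{23}<0.432$, which violates Eq. (5).

With $u=Fv/\sqrt f$ we have $M_\nu=uu^T-(u^TPu)P$, so $(M_\nu)_{ee}=-2u_\mu u_\tau$. Since $|u|^2=m_2$ and the massless column is proportional to $P\bar u$, Eq. (11) follows.

For existence, note that

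$$|U_{e1}|=|n\cdot k_0|,\qquad s_{13}^2=\cos^2\vartheta\,(x\cdot k_0)^2+\sin^2\vartheta\,(y\cdot k_0)^2 .$$

The orientation of $(x,y,n)$ is free. We can therefore reach any pair of values with

$$\sin^2\vartheta\le \frac{s_{13}^2}{1-|U_{e1}|^2}\le\cos^2\vartheta .$$

This holds throughout the $3\sigma$ ranges, where $\sin^2\vartheta<0.01$ and the middle ratio lies between $0.06$ and $0.08$. Finally, $v\to Pv$ exchanges the octants and $v\to P\bar v$ reverses $\delta$. ∎

The relation $|U_{\mu1}|=|U_{\tau1}|$, and the value of $\cos\delta$ that follows from it, are known as partial $\mu$–$\tau$ symmetry [10] and were recently confronted with data in Ref. [11]. Here that relation is derived from the model. The relation between $\theta_{23}$ and the mass splittings is, to our knowledge, new.

This solution has only four physical low-energy parameters. The overall phase of $v$ and its rotation about $k_0$ merely rephase the flavors.

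## III. Leptogenesis

We now restore small real $q$ and $r$ of equal sign. Since $\lambda_2=\bar\lambda_1$, two heavy masses are exactly equal. The third is split from them by

$$
\Delta=f(\lambda_0-|\lambda_1|)\simeq\tfrac32f(q+r).
$$

Up to corrections of order $q$ and $r$, the Yukawa matrix in the heavy mass basis is $Y=FD/v_H$, with $v_H=174$ GeV. Define

$$h^\ell_{ij}=\bar Y_{\ell i}Y_{\ell j},\qquad h=\sum_\ell h^\ell,\qquad \Gamma=\frac{f}{8\pi}\,\mathrm{Re}\,h .$$

The pairwise formulas used in Refs. [3,5] are ambiguous for this spectrum, because they change under a real rotation of the degenerate pair. We use instead the non-relativistic kinetic equation of Ref. [12],

$$\delta\dot n+i[\Omega,\delta n]+\tfrac12\{\Gamma,\delta n\}=-\dot n_{\rm eq}\mathbb 1 ,$$

where $\delta n$ is the departure of the heavy neutrino density matrix from equilibrium. In the strong washout regime the first term is dropped. Then $\delta n=-\dot n_{\rm eq}\,\rho$, with

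$$
i[\Omega,\rho]+\tfrac12\{\Gamma,\rho\}=\mathbb 1,\qquad
\epsilon^\ell=\frac f{4\pi}\sum_{i<j}\mathrm{Im}\,h^\ell_{ij}\;\mathrm{Im}\,\rho_{ij}. \tag{13}
$$

Here $\epsilon^\ell$ is the CP asymmetry in flavor $\ell$, summed over the heavy states. It is the difference $\frac f{16\pi}\mathrm{tr}[(h^\ell-\bar h^\ell)\rho]$ between decays into leptons and into antileptons. Ref. [12] solved this system for two heavy states.

For three states we take $\Omega=\Delta\,\Pi+\sigma\Gamma$, with $\Pi=\mathrm{diag}(1,0,0)$. The real coefficient $\sigma=-\pi^{-1}\ln(\Lambda/f)$ describes the radiative splitting from a flavor scale $\Lambda$ [3]. Write

$$
\mathrm{Re}\,h=\begin{pmatrix}\gamma&g^T\\ g&G\end{pmatrix},\qquad p=(\gamma^{-1}+G^{-1})\,g ,
$$

where $G$ is the $2\times2$ block of the degenerate pair, with eigenvalues $G_1,G_2$. Equation (2) gives

$$v_H^2h_{nn}=|\alpha v_{n+1}|^2+|\beta v_{n+2}|^2,\qquad v_H^2h_{n,n+1}=\bar\alpha\beta\,\bar v_{n+1}v_n .$$

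It follows that $\gamma$ and $G$ are positive definite at every viable point.

**Result 4.** *The solution of Eq. (13) gives*

$$
\epsilon^\ell=\frac{f}{8\pi\Delta}\Big[p_1\,\mathrm{Im}\,h^\ell_{01}+p_2\,\mathrm{Im}\,h^\ell_{02}-\chi\,\frac{g_1p_2-g_2p_1}{\mathrm{tr}\,G}\,\mathrm{Im}\,h^\ell_{12}\Big]+O(\Delta^{-2}), \tag{14}
$$

*where*

$$
\chi=\frac{(1+4\sigma^2)(G_1+G_2)^2}{(G_1+G_2)^2+4\sigma^2(G_1-G_2)^2}.
$$

*Proof.* With $\nu=\frac12+i\sigma$, the equation reads

$$i\Delta[\Pi,\rho]+\nu\Gamma\rho+\bar\nu\rho\Gamma=\mathbb 1 .$$

The commutator vanishes on the block-diagonal part of $\rho$ and is invertible on the remaining part. On the block-diagonal part, the other terms act with eigenvalues proportional to $\gamma$ and $\nu G_a+\bar\nu G_b$, whose real parts are positive. For large $\Delta$ the solution is therefore unique and analytic in $1/\Delta$.

Equation (14) is invariant under $O(2)$ transformations of the pair, so we may take $G$ diagonal. At zeroth order,

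$$\rho=\frac{8\pi}{f}\,\mathrm{diag}(\gamma^{-1},G_1^{-1},G_2^{-1}).$$

At first order, the $(0a)$ components give

$$
\rho_{0a}=\frac{ig_a}\Delta\Big(\frac\nu{G_a}+\frac{\bar\nu}\gamma\Big),\qquad \mathrm{Im}\,\rho_{0a}=\frac{p_a}{2\Delta}.
$$

The $(12)$ component is $(\nu G_1+\bar\nu G_2)\rho_{12}+\nu g_1\rho_{02}+\bar\nu g_2\bar\rho_{01}=0$. Hence

$$
\rho_{12}=-\frac{i\,g_1g_2}{\Delta\,G_1G_2}\;\frac{\nu^2G_1-\bar\nu^2G_2}{\nu G_1+\bar\nu G_2}.
$$

The last fraction has real part $\frac12\chi\,(G_1-G_2)/(G_1+G_2)$. Also $g_1p_2-g_2p_1=g_1g_2(G_1-G_2)/(G_1G_2)$. Substitution in Eq. (13) gives Eq. (14). ∎

In the basis where $G$ is diagonal, the first two terms are the usual self-energy asymmetry [13]. The third is an asymmetry of the degenerate pair, induced through the split state. It is of the same order in $1/\Delta$ and is absent from the pairwise formulas.

To convert to the baryon asymmetry we use the same strong washout estimate [14] as Refs. [3,5], with the inverse decay washout of Ref. [12]:

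$$
\eta_B\simeq-\frac{28}{51}\,\frac1{27}\,\frac32\sum_\ell\frac{\epsilon^\ell}{K^\ell z^\ell},\qquad
K^\ell=\frac{v_H^2(YY^\dagger)_{\ell\ell}}{f\,m_*},\qquad z^\ell=1.25\ln(25K^\ell), \tag{15}
$$

with $m_*=1.08$ meV. For $|\Delta|\gg\Gamma$, Eqs. (14) and (15) take the form

$$
\eta_B\simeq\frac{\mathcal C}{q+r}, \tag{16}
$$

where $\mathcal C$ does not depend on $q$ or $r$. The low-energy observables are insensitive to $q$ and $r$. Wherever the required splitting satisfies $|\Delta|\gg\Gamma$, the observed asymmetry therefore fixes $q+r$ and places no further condition on $M_\nu$.

## IV. Numerical Analysis

All numbers below follow by substitution in the formulas above; no scan is involved. We take $f=5$ TeV and write $D=\sqrt{f\bar m}\,\hat D$, with $\bar m$ a mass unit. Hatted matrices are built from $\hat D$.

### A. Parameters of the $A_4$ Model

**Normal hierarchy.** Let $\bar m=17.38$ meV and take for $\hat D$

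$$
\alpha=\tfrac56(-1+i),\qquad\beta=1,\qquad v=(0.667+0.957i,\;1,\;0.004-0.048i). \tag{17}
$$

This corresponds to $\kappa_1=1.50-0.47i$. Equation (4) gives

$$
\begin{aligned}
\hat{\mathcal N}_{00}&=0.99947+0.00318i,&\hat{\mathcal N}_{01}&=-1.35333-0.24167i,\\
\hat{\mathcal N}_{11}&=1.77082+0.65373i,&\hat{\mathcal N}_{02}&=-0.01701+0.06399i,\\
\hat{\mathcal N}_{22}&=-0.47096-0.11225i,&\hat{\mathcal N}_{12}&=0.03667+0.04333i .
\end{aligned}
$$

The matrix $H=M_\nu M_\nu^\dagger/\bar m^2=F\hat{\mathcal N}\hat{\mathcal N}^\dagger\bar F$ has the characteristic polynomial

$$x^3-8.59155\,x^2+2.05188\,x-0.000358,$$

with roots $x_i=(0.000175,\ 0.24568,\ 8.34570)$. Writing $A$ for the adjugate of $H$, we also have

$$
H_{ee}=0.26178,\quad H_{\mu\mu}=4.60657,\quad A_{ee}=1.39598,\quad A_{\mu\mu}=0.19957,
$$

and $\mathrm{Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})=-0.4060$. The mixing follows from the standard identities

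$$
|U_{\ell i}|^2=\frac{x_i^2-x_i(\mathrm{tr}H-H_{\ell\ell})+A_{\ell\ell}}{\prod_{j\ne i}(x_i-x_j)},\qquad
J=\frac{\mathrm{Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})}{\prod_{i>j}(x_i-x_j)} ,
$$

where $J$ is the Jarlskog invariant. They give

$$|U_{e2}|^2=0.29675,\quad |U_{e3}|^2=0.02262,\quad |U_{\mu2}|^2=0.36161,\quad |U_{\mu3}|^2=0.54132,$$

and $J=-0.02447$. Finally, $|m_{ee}|=\bar m\,|\sum_{mn}\hat{\mathcal N}_{mn}|/3=0.1533\,\bar m$.

**Inverted hierarchy.** We apply Result 3 with the best-fit values of $\theta_{12}$, $\theta_{13}$ and the two splittings. Equation (10) gives $\cos2\theta_{23}=-0.1449$ and $\cos\delta=0.306$. The data select $\sin\delta<0$. A realization is $\bar m=50.26$ meV, $\alpha=-\beta=1$ and, to four decimals,

$$
v=(0.7232-0.0277i,\;-0.4845+0.0230i,\;-0.4845-0.0785i). \tag{18}
$$

**Table I.** The two solutions and the global fit [7]. Starred entries are inputs.

| | NH, Eq. (17) | Fit (NH) | IH, Eq. (18) | Fit (IH) |
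|---|---|---|---|---|
| $\sin^2\theta_{12}$ | 0.3036 | $0.3039^{+0.0054}_{-0.0055}$ | 0.3034* | $0.3034^{+0.0057}_{-0.0054}$ |
| $\sin^2\theta_{13}$ | 0.02262 | $0.02240^{+0.00052}_{-0.00057}$ | 0.02245* | $0.02245^{+0.00053}_{-0.00052}$ |
| $\sin^2\theta_{23}$ | 0.554 | $0.480^{+0.076}_{-0.015}$ | 0.572 | $0.553^{+0.013}_{-0.015}$ |
| $\delta$ [deg] | 227 | $207^{+24}_{-38}$ | 288 | $287^{+22}_{-26}$ |
| $\Delta m^2_{21}$ [$10^{-5}$ eV²] | 7.416 | $7.451^{+0.071}_{-0.069}$ | 7.438* | $7.438^{+0.072}_{-0.067}$ |
| $\Delta m^2_{3\ell}$ [$10^{-3}$ eV²] | 2.521 | $2.514\pm0.015$ | −2.526* | $-2.526^{+0.018}_{-0.017}$ |
| Lightest mass [meV] | 0.23 | | 0 | |
| $\lvert m_{ee}\rvert$ [meV] | 2.7 | | 48.6 | |

The NH point lies inside all six $1\sigma$ intervals. For IH, the predicted $\delta$ agrees with the best fit, and the predicted $\theta_{23}$ is $1.5\sigma$ high. IH itself is disfavored by $\Delta\chi^2=5.0$ in this fit, and by $14.2$ when further atmospheric data are included [7].

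### B. Baryogenesis via Resonant Leptogenesis

Let $E^\ell$ be the bracket in Eq. (14), evaluated with $\hat D$ in place of $D/v_H$ and with $\sigma=0$. Then

$$\epsilon^\ell=\frac{f\bar m\,E^\ell}{12\pi v_H^2\,(q+r)} .$$

**Table II.** Leptogenesis for the two solutions. Flavor triples are ordered $(e,\mu,\tau)$.

| | NH | IH |
|---|---|---|
| $\hat\gamma$ | 1.3912 | 0.4762 |
| $\hat g$ | (0.2417, 0.0062) | (0.3510, 0.3482) |
| $\hat G_{11},\hat G_{22},\hat G_{12}$ | 1.3640, 2.8899, 0.0367 | 0.7647, 0.7591, −0.2329 |
| $p$ | (0.3509, 0.0043) | (1.398, 1.393) |
| $\mathrm{Im}\,\hat h^\ell_{01}$ | (−0.461, −0.457, −0.436) | (0.0409, 0.0174, −0.0551) |
| $\mathrm{Im}\,\hat h^\ell_{02}$ | (0.159, −0.622, 0.397) | (−0.0409, −0.0485, 0.0192) |
| $\mathrm{Im}\,\hat h^\ell_{12}$ | (0.061, 0.450, −0.555) | (0.0409, −0.0465, 0.0548) |
| $E^\ell$ | (−0.161, −0.163, −0.151) | (0.0001, −0.0431, −0.0504) |
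| $K^\ell$ | (16.0, 40.1, 34.8) | (45.5, 20.5, 27.1) |
| $\mathcal C$ | $5.4\times10^{-18}$ | $3.3\times10^{-18}$ |
| $q+r$ for $\eta_B=6.1\times10^{-10}$ | $8.9\times10^{-9}$ | $5.5\times10^{-9}$ |

The approximations of Section III are satisfied at both points.

- The ratio $\Gamma/\Delta$ is below $10^{-4}$.
- The rates set by $\gamma$, $G_1$ and $G_2$ exceed the Hubble rate at $T=f$ by more than a factor of 20.
- Freeze-out occurs at $T\simeq f/8$, well above the electroweak transition.

Moreover, $\chi\le(G_1+G_2)^2/(G_1-G_2)^2<11$ for every $\sigma$. The radiative splitting therefore changes $\mathcal C$ by less than 2% at these points.

Equation (15) is an estimate, uncertain by a factor of order one. The sizable $E^\ell$ all have the same sign, so the result does not depend on a cancellation between flavors. A different efficiency only rescales the required $q+r$. The same is true of the prescription [15] used in Ref. [5], which doubles the asymmetry of well separated states.

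### C. Neutrinoless Double Beta Decay

Both solutions have $f=5$ TeV, and with $q=r$ both lie inside the window $10^{-10}\le q,r\le10^{-8}$ scanned in Ref. [5]. They reproduce the oscillation data and the baryon asymmetry with

$$
|m_{ee}|=2.7\ \text{meV (NH)},\qquad |m_{ee}|=48.6\ \text{meV (IH)} .
$$

The bounds of $25$ meV and $100$ meV reported there are therefore not properties of the model. By continuity they fail on open sets of parameters, including points with $y_s\ne0$ and finite $\kappa_{1,2}$. The NH solution also has a lightest mass about forty times below the range found in Ref. [3].

## V. Conclusions

We have solved the $A_4$ scaling texture in closed form. The sum rules (7) decide which light mass matrices occur, Eq. (8) reconstructs the Yukawa couplings, and Eq. (9) bounds them optimally. With the heavy degeneracy treated covariantly, the baryon asymmetry determines $q+r$ and does not enforce a large $|m_{ee}|$.

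The firm predictions concern the lightest neutrino. It cannot be massless for normal hierarchy. If it is massless, the hierarchy is inverted, and the four measured parameters fix $\sin^2\theta_{23}=0.572$, $\cos\delta=0.31$ and $|m_{ee}|=48.6$ meV. Long-baseline and double beta decay experiments can test these values.

We have not determined the smallest $|m_{ee}|$ allowed for normal hierarchy, only that it is at most $2.7$ meV. As in earlier work, the flavon alignment is assumed rather than derived from a potential.
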